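# On the Speed of Rational Learning with Bounded Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian agents who guess, one after the other, an unknown binary state. Each agent receives a private signal with a bounded likelihood ratio, observes the decisions of a prescribed set of predecessors, and maximizes the probability that its own decision is correct. We ask how fast the error probability of agent $n$ can decay when the observation network is deterministic and commonly known.

Even agents who obey a planner cannot improve on the order $1/n$. The known schemes that attain this order let agents ignore the past at random times. We show that neither obedience nor randomness is needed. For every symmetric signal distribution, including the binary one of the classical herding model, we construct a deterministic network with equilibrium error probability $O(1/n)$. The first $n$ agents then make $\Theta(\log n)$ mistakes in expectation, which is optimal. For arbitrary bounded signals, we construct a network with error probability at most $n^{-1+o(1)}$ in every equilibrium.

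## I. Introduction

In this paper, we determine how fast self-interested agents can learn from one another when their signals are boundedly informative. The setting is that of Acemoglu, Dahleh, Lobel, and Ozdaglar [1]. Agent $n$ sees a private signal and the decisions of a set $B(n)$ of predecessors, and chooses the more likely value of a binary state $\theta$. A designer may choose the sets $B(n)$ in advance, but has no other influence. We are interested in the best achievable decay of the error probability $e_n$.

The underlying question is how much is lost when information is gathered by agents who do not care about their successors. Three considerations bear on it.

- (a) Learning requires that agents keep acting on their own signals. Such agents err with constant probability.
- (b) To obtain $e_n=O(1/n)$, agent $n$ can therefore use its signal only with probability $O(1/n)$. Yet some agents must keep doing so on almost every history.
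- (c) A rational agent uses its signal only when its observations are inconclusive. This must keep happening long after the accumulated evidence has become overwhelming.

Our starting point is the scheme of Drakopoulos, Ozdaglar, and Tsitsiklis [9] for obedient agents with finite memory. It relies on searching phases that are individually rare but never cease, and on long runs of decisions that turn bounded likelihood ratios into large ones. We use both devices, and arrange for the searching phases to be best responses. In particular, we build networks in which a long run of ones is strong evidence for $\theta=0$.

### A. Summary of the paper and its contributions

- (a) *No learning faster than $1/n$ (Theorem 1).* This holds for all networks and all decision rules. The proof is a standard change of measure, included as a benchmark.
- (b) *Rational agents attain the rate $1/n$ (Theorem 2).* This is our main result. For symmetric signals, there is a deterministic network with $e_n=O(1/n)$, when indifferent agents follow their signals. It covers the signals and tie-breaking rule of Peres, Rácz, Sly, and Stuhl [14], who obtain this order by making randomly chosen agents disregard their predecessors.
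- (c) *The optimal exponent is always one (Theorem 3).* For every bounded signal distribution, there is a deterministic network with $e_n\le n^{-1+o(1)}$ in every equilibrium.

### B. Outline of the paper

Section II discusses earlier work, and Section III describes the model. Section IV proves the lower bound. Section V develops a tool used in both constructions. Sections VI and VII prove Theorems 2 and 3, and Section VIII concludes.

## II. Related literature

### A. Statistics/engineering literature

When decision rules can be designed, bounded signals do not prevent learning. Cover [8] introduced tests based on runs of growing length, and [9] adapted them to agents whose messages must also be correct decisions. For binary symmetric signals, [14] lets agent $n$ reveal its signal with probability of order $1/n$, and finds the optimal constant in the resulting $1/n$ rate. Cheng, Hann-Caruthers, and Tamuz [7] remove the randomization by letting revealed signals select the next revealing agent. The tree in Section VI uses this idea. In [7], however, the revealing agent acts against its own interest.

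### B. Economics literature

Rational agents who observe the whole past may herd on the wrong decision [3], [5], unless signals are unbounded [17]. Rates for unbounded signals are studied in [11]. Isolating some early agents reduces the error [16], and suitable finite networks make most agents correct [2]. With bounded signals, $e_n\to0$ is obtained in [1] on certain *random* networks. The survey [4] asks whether this is possible on a deterministic network. Our subject is the finer question of the optimal rate, for which we know of no published upper bound.

Our constructions exploit the fact that a Bayesian agent may act against a decision that it observes. This was emphasized by Eyster and Rabin [10], and a related paradox appears in [15]. Small networks of Bayesian agents were used as logical gadgets in the hardness proofs of [12].

## III. The Model and Preliminaries

### A. The observation model

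The state $\theta$ is uniform on $\{0,1\}$. We write $\mathbb P^i$ and $\mathbb E^i$ for probability and expectation given $\theta=i$. Under $\mathbb P^i$, the signals $s_n$ are i.i.d. with law $\mathbb F_i$. A **network** is a deterministic, commonly known sequence of sets $B(n)\subseteq\{1,\dots,n-1\}$. Agent $n$ chooses $x_n\in\{0,1\}$ on the basis of $s_n$, the vector $x_{B(n)}$, and possibly private randomization. We write $e_n$ or $e(n)$ for $\mathbb P(x_n\ne\theta)$. A decision profile is an **equilibrium** if each agent minimizes its own error probability.

**Assumption 1.** The measures $\mathbb F_0,\mathbb F_1$ are equivalent, and $\ell_n=\log (d\mathbb F_1/d\mathbb F_0)(s_n)$ satisfies $0<M:=\operatorname{ess\,sup}|\ell_n|<\infty$.

This assumption is in force throughout. For a finite set $S$ of agents, let
$$\Lambda_S(\xi)=\log\frac{\mathbb P^1(x_S=\xi)}{\mathbb P^0(x_S=\xi)},$$
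and write $\Lambda_S$ for $\Lambda_S(x_S)$. The constant vectors are denoted by $\mathbf 0$ and $\mathbf 1$.

We also consider finite networks with prior log-odds $\lambda$. In equilibrium, agent $n$ plays 1 if $\lambda+\Lambda_{B(n)}+\ell_n$ is positive, and 0 if it is negative.

A **root** is an agent who observes nobody. The **ancestors** of an agent are itself, the agents it observes, the agents they observe, and so on. Sets are **unrelated** if no two have a common ancestor. Their decisions are then independent under each state, so their log-likelihood ratios add.

### B. Elementary facts

We use the following properties of equilibria.

**(F1)** A set $S$ with at most $m$ ancestors satisfies $|\Lambda_S|\le mM$.

**(F2)** An agent is at least as accurate as any rule based on its information. An additional observation whose conditional log-likelihood ratio lies in $[-L,L]$ multiplies the minimum error probability by at least $e^{-L}$.

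**(F3)** Given any part of an agent's observations, its decision 1 has nonnegative conditional log-likelihood ratio, and its decision 0 a nonpositive one. Indeed, the decision is a likelihood ratio test on the remaining information.

**(F4)** If $\lambda>M$, all agents play 1, and if $\lambda<-M$, all play 0. If $|\lambda|\le M$, agent $n$ plays 1 when $\Lambda_{B(n)}>2M$, and 0 when $\Lambda_{B(n)}<-2M$.

**(F5)** To **attach** a finite network $G$ to a set $B$ is to add a copy of $G$ whose agents also observe $B$. Given the earlier decisions, the copy behaves as an equilibrium of $G$ with $\lambda=\Lambda_B$. If $C\supseteq B$ consists of earlier agents and $S$ lies in the copy, then $\Lambda_{C\cup S}-\Lambda_C$ is the log-likelihood ratio of $S$ in that equilibrium.

## IV. No learning faster than $1/n$

In this section the decision profile is arbitrary. Let $K_0=2(M+e^{2M})$.

**Theorem 1.** *For every network and decision profile,*
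$$\liminf_{n\to\infty}\frac{e_1+\dots+e_n}{\log n}\ge\frac1{K_0},\qquad\text{and hence}\qquad\limsup_{n\to\infty}ne_n\ge\frac1{K_0}.$$

The argument is in the style of [13]; see [14] for a related bound. It rests on the fact that information must be paid for with mistakes.

**Lemma 1.** *If a finite set $H$ contains all of its ancestors, then $\mathbb E^1[\Lambda_H]\le K_0\sum_{n\in H}e_n$.*

*Proof.* Let $q_i$ be the $\mathbb P^i$-probability that $x_n=0$, given the earlier decisions in $H$. Both $q_1/q_0$ and $(1-q_1)/(1-q_0)$ lie in $[e^{-M},e^M]$, unless $x_n$ is determined by those decisions. The conditional relative entropy of $x_n$ is therefore at most
$$Mq_1+\frac{1-q_1}{1-q_0}(q_0-q_1)\le (M+e^{2M})q_1.$$
Since $\mathbb E^1[q_1]\le 2e_n$, the chain rule gives the result. ∎

*Proof of Theorem 1.* Let $R_n=e_1+\dots+e_n$. The Bretagnolle–Huber inequality [6] states that $P(A)+Q(A^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for every event $A$. With Lemma 1, it gives $e_k\ge\frac14e^{-K_0R_n}$ for $k\le n$. Summing over $k$, we get $K_0R_n+\log R_n\ge\log(n/4)$. ∎

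## V. Selecting the evidence

We show that there is a finite network in which, whatever the outcome, some subset of the decisions supports any prescribed belief. Throughout this section, $|\lambda|\le M$ and the equilibrium is arbitrary.

Let $A$, $\{Y\}$, $Z_j$, and $S_{ji}$, for $j\le J$ and $i\le N$, be unrelated sets. Put $a=\Lambda_A(\mathbf 1)$, $y^+=\Lambda_Y(1)$, and $y^-=-\Lambda_Y(0)$. Add agents $u_j$ and $w_{ji}$ with
$$B(u_j)=A\cup\{Y\}\cup Z_j,\qquad B(w_{ji})=A\cup Z_j\cup\{u_j\}\cup S_{ji}.$$
Let $W$ consist of $A$, $Y$, and all $w_{ji}$. Let $E=\{x_A=\mathbf 1,\ x_Y=1\}$.

**Lemma 2.** *Suppose that, for some $d,z\ge 0$:*

- (a) $|a-y^-|\le d$;
- (b) $|\Lambda_{Z_j}|\le z$ *always,* $\mathbb P^1(\Lambda_{Z_j}>d+2M)\ge\frac34$, *and* $\mathbb P^0(\Lambda_{Z_j}<-d-2M)\ge\frac34$;
- (c) $\Lambda_{S_{ji}}>-(a+y^+-z-2M)$ *always, and* $\mathbb P^1(\Lambda_{S_{ji}}<-(a+z+2M))\ge 2/N$.

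*Then, on $E$, agent $w_{ji}$ plays 1 whenever $\Lambda_{S_{ji}}>-(a-z-2M)$. Moreover,*
$$\Lambda_W(\mathbf 1)\le a+y^+-J\log(3/2).$$

*Proof.* Since $\Lambda_{S_{ji}}$ takes a nonpositive value, (c) gives $a+y^+-z>2M$. Thus $u_j$ plays 1 on $E$. Agent $w_{ji}$ then sees the log-likelihood ratio $a+\Lambda_{Z_j}+g+\Lambda_{S_{ji}}$, where the contribution $g$ of $u_j$ is nonnegative by (F3). This proves the first claim.

Suppose that $x_A=\mathbf 1$. If $\Lambda_{Z_j}>d+2M$, then $u_j$ plays 1 regardless of $Y$, so $g=0$. If $\Lambda_{Z_j}<-d-2M$, then $u_j$ copies $Y$, so $g=y^+$.

Let $V_j$ be the event that $w_{j1},\dots,w_{jN}$ all play 1, and condition on $E$. In the second case above, $V_j$ occurs by (c). In the first case, it fails as soon as some $\Lambda_{S_{ji}}<-(a+z+2M)$. Hence
$$\mathbb P^0(V_j\mid E)\ge\tfrac34,\qquad \mathbb P^1(V_j\mid E)\le\tfrac14+(1-2/N)^N<\tfrac12 .$$
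The events $V_j$ are independent given $E$ and $\theta$, and the second claim follows. ∎

Call an agent **$c$-regular** if $\mathbb P^1(x=1)-\mathbb P^0(x=1)\ge c$ and both decisions have probability at least $c$ under both states. The absolute value of its log-likelihood ratio then lies between $c$ and $\log(1/c)$.

The **completion** of depth $D$ of a set $X$ consists of $X$ and $D$ further layers. Each layer has one agent for every nonempty subset of $X$ and the earlier layers, who observes exactly that subset.

**Lemma 3.** *For all $c,R,\delta>0$, there is an $n$ with the following property. Let $X$ consist of $n$ unrelated $c$-regular agents, let $b\in\{0,1\}$, and let $|v|\le R$. Then the completion of depth 3 of $X$ contains a set $S$ such that:*

- (i) *whenever $X$ is unanimous, all agents in $S$ make that same decision;*
- (ii) $|\Lambda_S(b,\dots,b)-v|\le\delta$.

*Proof.* By exchanging labels, assume that $b=1$. Let $L=\log(1/c)$. Any set $T$ of $h$ members of $X$ satisfies
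$$\mathbb E^1[e^{-\Lambda_T/2}]=\mathbb E^0[e^{\Lambda_T/2}]\le(1-c^2)^{h/2}.\tag{1}$$
We apply Lemma 2 with $d=L$, using disjoint parts of $X$ as follows.

- Each $Z_j$ has $r$ members, where $r$ is chosen by (1) so that (b) holds with $z=rL$.
- Agent $Y$ observes $h$ members, where $h$ is large. By (1), $y^\pm\to\infty$ uniformly as $h\to\infty$. Also, $y^\pm\le hL+M$.
- We add members to $A$ until $a\ge y^-$. Then (a) holds.
- We add members to $S_{ji}$ until $\Lambda_{S_{ji}}(\mathbf 0)<-(a+z+2M)$.

If $m$ members of $S_{ji}$ play 1, then
$$\Lambda_{S_{ji}}\ge-(a+z+2M+L)+2cm.\tag{2}$$
The size of $S_{ji}$ is at least $a/L$, and at most some number $s(h)$. Thus (c) holds for large $h$, with $N=\lceil 2c^{-s(h)}\rceil$. Take $h$ large enough that $a+y^+\ge R$, and then $J$ large enough that $\Lambda_W(\mathbf 1)\le-R$. The number of members used is bounded in terms of $c,R,h$, and $M$.

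If $X$ is unanimous, then $Y$, the $u_j$, and the $w_{ji}$ in turn see only evidence for that decision, of total size above $2M$. So (i) holds for every $S\subseteq W$.

Now start from $A\cup\{Y\}$ and add the $w_{ji}$ one at a time. The log-likelihood ratio of $\mathbf 1$ moves from at least $R$ to at most $-R$. By (2) and Lemma 2, agent $w_{ji}$ plays 1 on $E$ if more than $(2z+4M+L)/(2c)$ members of $S_{ji}$ do. Under either state, this event is independent of $E$ and of the agents added earlier. For large $h$, its probability is at least $e^{-\delta}$. Each step therefore has size at most $\delta$, and (ii) follows. ∎

Among $2n$ roots, some $n$ always agree. This gives the following consequence.

**Corollary 1.** *For all $c,R,\delta>0$, there is a finite **steering network** with the following property. If its roots are $c$-regular, then almost surely, for every $|v|\le R$, some subset $S$ satisfies $|\Lambda_S-v|\le\delta$.*

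The subset depends on the outcome, but no agent will have to find it. Each candidate subset will be observed by its own agents.

## VI. Learning at the rate $1/n$

Call the signals **symmetric** if $\ell_n\ne0$ almost surely, and the law of $\ell_n$ under $\mathbb P^0$ is that of $-\ell_n$ under $\mathbb P^1$. In this section, signals are symmetric and indifferent agents follow the sign of $\ell_n$. This selects one equilibrium on each network. If $\ell_n$ has no atoms, it is the only equilibrium, up to null events.

**Theorem 2.** *For symmetric signals, there is a deterministic network on which $e_n=O(1/n)$.*

The network is organized in levels. Level $j$ has an accurate agent, its *anchor*, with error probability about $\rho^j$. It also has $O(\rho^{-j})$ small sets of agents, at least one of which plays $\mathbf 0$ on every history. An observer who sees such a set play $\mathbf 0$, while the anchor plays 1, is nearly indifferent. This starts a searching phase, which both selects a set of the next level and produces information for later anchors.

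Losing a constant factor at each level would change the exponent. The selection must therefore be exact, and we begin with that.

### A. Gates and partitions

In this subsection, $|\lambda|\le M/2$. Signals with $|\ell_n|>3M/4$ have positive probability, so a root improves on the prior guess by a margin that is uniform in $\lambda$. By (F2), so does every agent. Hence $\mathbb P^1(x=1)-\mathbb P^0(x=1)$ is bounded below, uniformly over all agents. It follows that roots are $c$-regular for some fixed $c$. It also follows that agents in a completion of bounded size of unrelated regular agents are regular, with a uniform constant.

**Lemma 4.** *For all $c,d$, there are $n,D$ with the following property. Let $g_1,\dots,g_d$ and $n$ further agents, the controls, be unrelated and $c$-regular. Let $b\in\{0,1\}$ and $\xi\in\{0,1\}^d$. Then their completion of depth $D$ contains an agent who, whenever all controls play $b$, plays 1 if and only if $(x_{g_1},\dots,x_{g_d})=\xi$.*

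*Proof.* We first treat one input $g$, with $b=1$. Let $Y$ observe $h$ controls, with $h$ large, and define $y^\pm$ as before. Using other controls, obtain from Lemma 3 a set $A$ with
$$\lambda+\Lambda_A(\mathbf 1)-y^-+\Lambda_g(0)\in[-M-c,\,-M-c/2].$$
Let $u$ observe $A\cup\{Y,g\}$, and suppose that $x_A=\mathbf 1$. There are three cases.

- If $x_Y=1$, then $u$ plays 1.
- If $x_Y=x_g=0$, then $u$ plays 0.
- If $x_Y=0$ and $x_g=1$, then $u$ plays 1 when $\ell_u>M-c$. This event has $\mathbb P^0$-probability $\gamma>0$.

Thus $x_u=1$ contributes $y^+$ when $x_g=0$, and at most $\log(1/\gamma)$ when $x_g=1$.

Let $T=A\cup\{g,u\}$. When all controls play 1, so do $A$ and $u$. For large $h$, the value of $\Lambda_T$ at $x_g=0$ then exceeds its value at $x_g=1$ by at least $6M$. Exchanging labels gives a set with the same property for $b=0$.

Build such sets $T_1,\dots,T_d$ for the $d$ inputs, from disjoint controls. Add a further set from Lemma 3, so that the total log-likelihood ratio at input $\mathbf 0$ is within $M/2$ of $3M$. At any other input, it is below $-2M$. An observer of these sets settles the case $\xi=\mathbf 0$.

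With $d=1$, this is a negation gate. For general $\xi$, first negate the inputs with $\xi_i=1$, using separate controls. ∎

**Lemma 5.** *For every $\delta>0$, there is a $w_0\in(0,1)$ such that, for every $w_1\in(0,w_0)$, some finite network $G$ has the following property. For all $|\lambda|\le M/2$ and $w\in[w_1,w_0]$, there are nonempty sets $N_1,\dots,N_m\subseteq G$, almost surely exactly one of which plays $\mathbf 0$, with*
$$e^{-\delta/2}w\le\mathbb P^1(x_{N_i}=\mathbf 0)\le e^{\delta/2}w.$$

*Proof.* The network $G$ is a sufficiently deep completion of sufficiently many roots. All sizes below are bounded independently of $\lambda$ and $w$.

*Step 1: a partition of the root outcomes.* Fix a small $\varepsilon$, and choose $d$ with $(1-c)^d\le\varepsilon^2$. Read the decisions of the roots in order, and stop at the first prefix whose $\mathbb P^1$-probability $\Pi$ is at most $w/\varepsilon$. Then $\Pi>cw/\varepsilon$. For any given $n_0$, all these prefixes have length at least $n_0$ if $w_0$ is small.

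The next $d$ roots divide each prefix into *atoms* of probability at most $\varepsilon w$. Group these atoms into $\lfloor\Pi/w\rfloor$ *classes*, whose probabilities are within $\varepsilon w$ of their average. For small $\varepsilon$, every class has probability within a factor $e^{\delta/2}$ of $w$.

*Step 2: separation.* It suffices to find, for each class $C$ and each atom $C'$ outside it, an agent who plays 0 on $C$ and 1 on $C'$. For fixed $C$, the set of these agents plays $\mathbf 0$ exactly on $C$.

If $C$ and $C'$ have the same prefix, at least $n_0/2$ of its roots agree. Use them as controls in Lemma 4, with the last $d$ roots as inputs.

Otherwise, the two prefixes differ at some root $g$. If some root in both prefixes plays 0 on $C$ and 1 on $C'$, we are done. If not, $g$ plays 1 on $C$ and 0 on $C'$. Each of the other first $n_0$ roots has type $(0,0)$, $(1,1)$, or $(1,0)$, according to its decisions on $C$ and $C'$. If one of the first two types is frequent, use it for the controls and negate $g$.

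Suppose finally that type $(1,0)$ is frequent, and let $m'=\lceil5M/c\rceil$. From such roots, Lemma 3 gives a set $S$ that plays $\mathbf 1$ on $C$ and $\mathbf 0$ on $C'$, with $\Lambda_S(\mathbf 1)\le-(m'+3)M$. If $\Lambda_S(\mathbf 0)>2M$, an observer of $S$ is the required agent. If not, an observer of $S$ and of $m'$ more roots of this type plays 0 on both $C$ and $C'$. Repeating this on disjoint groups of roots, we either finish or obtain enough controls to negate $g$. ∎

### B. The network

Changing the sign of every $\ell_n$ reverses every decision. Thus the law of the decisions under $\mathbb P^0$ is the mirror image of their law under $\mathbb P^1$. For the rest of this section, we write $P=\mathbb P^1$, so that $e(y)=P(x_y=0)$.

**Constants.** Let $q=P(\ell_n<0)<1/2$, and define $\beta>0$ by $e^{-\beta}=2\sqrt{q(1-q)}$. Choose $\delta\in(0,M/2]$ so that the decision probabilities of a root with $|\lambda|\le\delta$ are within a factor $e^{\beta/20}$ of their values $q,1-q$ at $\lambda=0$. Such a root satisfies
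$$\mathbb E^1[e^{-\Lambda/2}]\le e^{-0.95\beta}.\tag{3}$$
Take $w_0$ from Lemma 5, let $\rho=e^{-2M}w_0$, and let $G$ correspond to $w_1=\rho^3$.

The letter $K$ denotes constants that depend only on the signal distribution. We fix a large integer $j_0$, which also depends only on that distribution.

**Nodes.** A node $v$ consists of a set $O_v$, a nonempty set $N_v$, and an **anchor** agent $Y_v$. Let $U_v=O_v\cup N_v$, and call $B_v=U_v\cup\{Y_v\}$ the **view** of $v$. Define
$$Z_v=\{x_{U_v}=\mathbf 0\},\quad E_v=\{x_{U_v}\ne\mathbf 1\},\quad A_v=Z_v\cap\{x_{Y_v}=1\},\quad \mu_v=P(A_v).$$
A node of level $j$ is **sound** if
$$|\Lambda_{B_v}|\le M/2\ \text{ on }A_v,\qquad e^{-2M}\rho^j\le\mu_v\le\rho^{j-1},\qquad P(E_v,\ x_{Y_v}=0)\le\rho^{1.1j}.\tag{4}$$

**Initial nodes.** Take a very accurate agent $X$, who observes many roots. Take an unrelated steering network whose range $R$ is sufficiently large. For each subset $S$ of the latter, add an agent who observes $S\cup\{X\}$. These agents are at least as accurate as $X$. By Corollary 1, almost surely one of them plays 0. Keep a minimal family of them with this last property.

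Each agent $y$ in the family defines an initial node $v$, with $O_v=\emptyset$ and $N_v=\{y\}$. Its anchor observes $h$ fresh roots. Increasing $h$ by one multiplies the anchor's error probability by at least $2q>e^{-M}$. Since $e(y)$ is small, we can choose $h$ so that
$$\left|\log\frac{e(y)(1-e(Y_v))}{(1-e(y))\,e(Y_v)}\right|\le M/2.$$
This is the first condition in (4). Assign $v$ to the level $j$ for which $\rho^j<\mu_v\le\rho^{j-1}$. We take $X$ so accurate that all these levels are at least $j_0$. Both $e(y)$ and $e(Y_v)$ are at most $K\rho^j$, and the two agents are unrelated. So $v$ is sound.

Fix an initial node $v^*$. Let $\Omega_0$ be the event that its agent plays 0, while the other agents of the family and all the initial anchors play 1. By minimality, $c_0:=P(\Omega_0)>0$.

**Later nodes.** The integers $k,r,j_1$ will be chosen in Lemma 7. We first add a finite **pool** of roots, arranged in $k$ columns and sufficiently many rows. Then, for $j=j_0,j_0+1,\dots$, we proceed as follows.

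1. To the view of each node $v$ of level $j$, attach a copy $G_v$ of $G$. Also attach $rk$ roots, called **witnesses**, arranged in $r$ rows and $k$ columns. Let $R_v$ be the event that some agent in $N_v\cup G_v$ plays 0.

2. Add an agent $Y_{j+1}$ such that, for all $v$ of level $j$,
$$e^{-M}\rho^{j+1}\le e(Y_{j+1})\le\rho^{j+1},\qquad P(R_v,\ x_{Y_{j+1}}=0)\le\rho^{1.1(j+1)}.\tag{5}$$
If $j+1\le j_1$, this agent observes only members of the pool.

3. Apply Lemma 5 to $G_v$, with $\lambda$ equal to the value of $\Lambda_{B_v}$ on $A_v$, and with $w=e(Y_{j+1})/\mu_v$. Each resulting set $N_i$ defines a **child** $v'$ of level $j+1$, with $O_{v'}=N_v$, $N_{v'}=N_i$, and $Y_{v'}=Y_{j+1}$.

For a sound node, (4) and (5) give $w\in[\rho^3,w_0]$, as Step 3 requires. Every attached agent is at least as accurate as the anchor it observes. Hence, for a node of level $j$,
$$e(Y_v)\le K\rho^j,\qquad P(R_v)\le K\rho^j,\qquad P(E_v)\le K\rho^j.\tag{6}$$

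### C. Proof of Theorem 2

The next two lemmas are used together, by induction on the level. Call a level *late* if it exceeds the levels of all initial nodes.

**Lemma 6.** *Suppose that anchors satisfying (5) have been found up to some level. Then the following hold up to that level.*

- (i) *All nodes are sound, and each child $v$ satisfies $|\Lambda_{B_v}|\le\delta$ on $A_v$.*
- (ii) *Level $j$ has at most $\kappa\rho^{-j}$ nodes, where $\kappa$ does not depend on $k,r,j_1$.*
- (iii) *At each late level, almost surely some view satisfies $|\Lambda_{B_v}|\le\delta$.*
- (iv) *If $j_1$ is large, then with $P$-probability at least $c_0/4$, every late level has exactly one view with $\Lambda_{B_v}\le M$.*

*Proof.* Let $v$ be a sound node of level $j$. Define the exceptional event
$$D_v=\{E_v,\ x_{Y_v}=0\}\ \cup\ \{Z_v^c,\ x_{Y_v}=1,\ \Lambda_{B_v}\le M\}.$$
The second event has probability at most $e^M\mathbb P^0(Z_v^c,\ x_{Y_v}=1)$. By symmetry, this equals $e^MP(E_v,\ x_{Y_v}=0)$. Therefore
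$$P(D_v)\le K\rho^{1.1j}.\tag{7}$$
By (6) and symmetry, we also have
$$\Lambda_{B_v}(\mathbf 1)=-\Lambda_{B_v}(\mathbf 0)>M.\tag{8}$$

(i) Let $v'$ be a child of $v$. We claim that
$$A_v\cap\{x_{N_{v'}}=\mathbf 0\}\ \subseteq\ Z_{v'}\ \subseteq\ \big(A_v\cap\{x_{N_{v'}}=\mathbf 0\}\big)\cup D_v.\tag{9}$$
The first inclusion is immediate. For the second, note that $Z_{v'}\subseteq E_v$. So on $Z_{v'}\setminus D_v$, the anchor $Y_v$ plays 1. If $Z_v$ failed there, we would have $\Lambda_{B_v}>M$, and all of $G_v$ would play 1. This proves (9).

Let $p=e(Y_{j+1})$. The left side of (9) has probability within a factor $e^{\delta/2}$ of $p$. Since $Z_{v'}\subseteq E_{v'}\subseteq R_v$, (5) and (7) show that $\mu_{v'}$ differs from this probability by at most $K\rho^{1.1j}$. By symmetry,
$$\mathbb P^0(A_{v'})=P(E_{v'}^c,\ x_{Y_{j+1}}=0)\in[p-\rho^{1.1(j+1)},\,p].$$
For large $j_0$, it follows that $|\Lambda_{B_{v'}}|\le\delta$ on $A_{v'}$, and that $v'$ is sound.

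(ii) The left sides of (9) partition $A_v$, and $v$ has at most $K$ children. Thus
$$\sum_{v'}\mu_{v'}\le(1+K\rho^{0.1j})\mu_v.$$
For large $j_0$, the product of these factors over $j\ge j_0$ is at most 2. An initial node $v$ therefore has at most $K\mu_v\rho^{-j}$ descendants of level $j$. Summing over the initial nodes gives (ii).

(iii) On $Z_v$, some child $v'$ has $Z_{v'}$. This follows from Lemma 5 if $Y_v$ plays 1, and from (8) and (F4) otherwise. Hence, at each late level, almost surely some $U_v$ plays $\mathbf 0$. By symmetry, almost surely some $U_v$ plays $\mathbf 1$. All nodes of the level share one anchor. So one of the views displays the pattern defining $A_v$, or its mirror image, and (i) applies.

(iv) By (7) and the proof of (ii), the events $D_v$ of the descendants of $v^*$ have total probability at most $\mu_{v^*}/4$, for large $j_0$. Up to level $j_1$, these events depend on the initial nodes only through $x_{B_{v^*}}$. Their probabilities given $\Omega_0$ thus equal their probabilities given $A_{v^*}$, which sum to at most $1/4$.

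The anchors $Y_j$ with $j\le j_1$ are independent of $\Omega_0$, and they all play 1 with probability at least $3/4$. Beyond level $j_1$, the events $D_v$ and $\{x_{Y_j}=0\}$ have total probability at most $\sum_{j>j_1}(K\kappa\rho^{0.1j}+\rho^j)$. This is at most $c_0/4$ for large $j_1$.

So, with probability at least $c_0/4$, the event $\Omega_0$ occurs, all anchors play 1, and no descendant of $v^*$ is exceptional. On this event, (8) shows by induction that the other initial nodes and their descendants all have view $\mathbf 1$. Below $v^*$, (9) shows that exactly one node per level has $Z_v$. The remaining nodes have $\Lambda_{B_v}>M$, since they are not exceptional. ∎

It remains to find anchors with the right accuracy, whose mistakes rarely coincide with those of the preceding level.

**Lemma 7.** *The integers $k,r,j_1$ can be chosen so that Step 2 is always possible.*

*Proof.* We construct $Y_j$, given the levels below $j$. Let $\alpha=\log(1/\rho)$. We will choose $k$ first, then an integer $\Gamma\ge4$, and $j_1$ last. We set $r=\lceil2\Gamma\alpha/\beta\rceil$.

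*Step 1: candidates.* Suppose that $j>j_1$, and let $i=\lfloor j/\Gamma\rfloor$. The *window* consists of the levels $i+1,\dots,2i$, which are late when $j_1$ is large. Let $H$ be the union of their views. Anchors of level at most $2i$ use witnesses of level at most $4i/\Gamma\le i$. So no witness in the window is an ancestor of $H$, and these witnesses are independent given $x_H$ and $\theta$.

A *position* is a pair consisting of a level in the window and a row. Order the $ri$ positions. A *word* $\sigma$ assigns a column to each position. At each position, it thereby selects one witness from every node of that level. List the selected witnesses position by position.

If $j\le j_1$, let $H=\emptyset$ instead, and let the positions be the rows of the pool.

In both cases, the candidate $Y^\sigma$ observes $H$ and the shortest initial part of the list that makes $e(Y^\sigma)\le\rho^j$. By Lemma 6(iii), given $x_H$, each position contains a selected agent satisfying (3). So $t$ full positions give an error probability of at most $e^{-0.95\beta t}$. The candidate therefore exists, and uses at most $\lceil\alpha j/(0.95\beta)\rceil$ positions.

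*Step 2: the set $H$ carries little information.* Suppose that $j>j_1$. The ancestors of $H$ are among:

- the fixed set of agents used for the initial nodes;
- the anchors and copies of $G$ up to level $2i$;
- the first $Ki$ rows of the pool;
- the witnesses up to level $4i/\Gamma$.

By (6), Lemma 6(ii), and the bound $r/\Gamma\le 2\alpha/\beta+1$, their error probabilities sum to at most $K'i$. Here $K'$ depends on $k$ and on the initial nodes, but not on $\Gamma$ or $j_1$.

Lemma 1 and data processing give $\mathbb E^1[\Lambda_H]\le K_0K'i$. The negative part of $\Lambda_H$ has mean at most 1, because $P(\Lambda_H<-x)\le e^{-x}$. Since $j\ge\Gamma i$, Markov's inequality gives, for large $\Gamma$,
$$P(\Lambda_H>0.01\alpha j)\le c_0/8.\tag{10}$$

*Step 3: each candidate needs many positions.* Let $t=2\lfloor0.45\alpha j/\beta\rfloor$, and suppose that $j>j_1$. By (10) and Lemma 6(iii)–(iv), there is a set of values of $x_H$, of $P$-probability at least $c_0/8$, on which the following hold. First, $\Lambda_H\le0.01\alpha j$. Second, at each position, one selected witness has $|\lambda|\le\delta$ and all the others surely play 1.

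Given such a value, consider the patterns in which exactly half of the first $t$ informative witnesses play 1. There are at least $2^t/(t+1)$ of them. Under both states, each has probability at least $(q(1-q))^{t/2}e^{-\beta t/20}$. An agent who observes only $H$ and the first $t$ positions thus has error probability at least
$$\frac{c_0e^{-M}}{16(t+1)}\,e^{-0.01\alpha j-1.05\beta t}>\rho^j,$$
when $j_1$ is large. For the pool, the same bound holds with $c_0$ replaced by 1, and it suffices that $j_0$ is large.

So every candidate observes the first $t$ positions in full. By minimality and (F2), $e(Y^\sigma)\ge e^{-M}\rho^j$.

*Step 4: distant candidates rarely err together.* Call two words *distant* if they differ in at least $0.9t$ of the first $t$ positions. Let $\Lambda^\sigma$ be the log-likelihood ratio observed by $Y^\sigma$. It is at most $M$ when $Y^\sigma$ plays 0. For distant words,
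$$P(x_{Y^\sigma}=x_{Y^{\tau}}=0)\le e^M\,\mathbb E^1\big[e^{-(\Lambda^\sigma+\Lambda^{\tau})/2}\big]\le e^{M-0.95\beta\cdot1.8t}\le\rho^{1.5j}.\tag{11}$$
For the middle inequality, condition on $x_H$. A selected agent seen by both candidates contributes a factor of 1. One seen by a single candidate contributes at most 1, and at least $1.8t$ of these satisfy (3). Finally, $\mathbb E^1[e^{-\Lambda_H}]=1$.

*Step 5: choosing a word.* Fix a node $v$ of level $j-1$. Call $\sigma$ *bad* if $P(R_v,\ x_{Y^\sigma}=0)>\rho^{1.1j}$. Let $Q=\lceil\rho^{-0.2j}\rceil$. If there were $Q$ pairwise distant bad words, then inclusion–exclusion, (6), and (11) would give
$$\rho^{0.9j}\le Q\rho^{1.1j}\le P(R_v)+Q^2\rho^{1.5j}\le K\rho^j.$$
This is false for $j\ge j_0$. So a maximal family of pairwise distant bad words has fewer than $Q$ members.

The fraction of words that are not distant from a given word is at most $2^tk^{-t/10}$. Hence the fraction that are bad for some node is at most
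$$\kappa\rho^{-j}\,Q\,2^tk^{-t/10}.$$
Since $t$ grows linearly in $j$, one choice of $k$, independent of $\Gamma$ and $j_1$, makes this less than 1 for all $j\ge j_0$. We take $Y_j=Y^\sigma$ for a word that is bad for no node. Only this candidate is added to the network. ∎

*Proof of Theorem 2.* By Lemmas 6 and 7, the construction continues through all levels. Number the agents in the order in which they are added. By Lemma 6(ii), those added at level $j$ have index $O(\rho^{-j})$. By (5) and (6), their error probability is $O(\rho^j)$. ∎

## VII. General signals and arbitrary equilibria

We now drop the assumptions on symmetry and tie-breaking.

**Theorem 3.** *Under Assumption 1, there is a deterministic network on which $e_n\le n^{-1+o(1)}$, uniformly over all equilibria.*

The network is built in stages. Each stage produces agents with error probability at most $e^{-T}$, and then offsets their decisions by selected evidence. We need about $e^T$ selections to suffice on every history. In the next three lemmas, $\varepsilon\in(0,1/20]$ is fixed.

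**Lemma 8.** *There is a nondegenerate interval $I\subseteq[-M,M]$ such that roots with $\lambda\in I$ are uniformly regular. Moreover, for every large $L$, there is an **$L$-expert**: an agent $Y$ who observes $O(L)$ roots and, in every equilibrium, satisfies:*

- (i) $|\Lambda_Y|\le(1+\varepsilon)L$, *for every* $\lambda$;
- (ii) *if $\lambda\in I$, then $|\Lambda_Y|\ge L$, and the error probability of $Y$ under each state lies in* $[\frac12e^{-(1+\varepsilon)L},\frac12e^{-L}]$.

*Proof.* Let $C\in(0,M]$ be the supremum of $-\log\mathbb E^0[e^{t\Lambda}]$ for one root, over $t\in(0,1)$, all $\lambda$, and all tie-breaking rules. Fix $C'\in(0,C)$.

The expectation is concave and continuous in the root's decision probabilities. So a value above $C'$ is attained by a rule of the form $\ell>s$ or $\ell\ge s$. Thresholds slightly to one side of $s$ approximate that rule, however ties are broken. This gives $t$ and an interval $I$ on which $\mathbb E^0[e^{t\Lambda}]\le e^{-C'}$. This expectation is at least $1-\mathbb P^1(x=1)+\mathbb P^0(x=1)$, so regularity follows.

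Let $Y$ observe $h$ roots. For $\lambda\in I$, Chernoff's bound shows that both of its error probabilities are at most $e^{2M-hC'}$.

We next bound $|\Lambda_Y|$ for arbitrary $\lambda$. By (F4), we may assume that $|\lambda|\le M$. Let $\Lambda'$ be the log-likelihood ratio of any subset of the $h$ roots. We claim that
$$\mathbb P^0(\Lambda'\ge-1)\ge\zeta:=\tfrac14e^{-hC-3M\sqrt h}.\tag{12}$$
Let $P_u$ be $\mathbb P^0$ tilted by $e^{u\Lambda'}$. We have $P_1(\Lambda'\ge-1)\ge1-1/e$. Unless the left side of (12) is at least $1/2$, some $u\in(0,1)$ satisfies $P_u(\Lambda'\ge-1)=1/2$. Under $P_u$, the variance of $\Lambda'$ is at most $hM^2$, so its mean is at most $M\sqrt h$. Chebyshev's inequality gives $P_u(-1\le\Lambda'\le3M\sqrt h)\ge1/4$. Undoing the tilt yields (12).

Let $F$ be the event that some partial sum of the roots' log-likelihood ratios exceeds $2M+1$. Stopping at the first such sum gives $\mathbb P^1(F)\le e^{3M+1}\mathbb P^0(F)$. Together with (12), it also gives $\mathbb P^0(x_Y=1)\ge\zeta\,\mathbb P^0(F)$. Off $F$, the likelihood ratio of all of $Y$'s information is at most $e^{3M+1}$. Therefore
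$$\mathbb P^1(x_Y=1)\le e^{3M+1}(1+1/\zeta)\,\mathbb P^0(x_Y=1).$$
With the same argument for decision 0, and (F3), we obtain $|\Lambda_Y|\le hC+O(\sqrt h)$.

Take $h=\lceil(1+\varepsilon/2)L/C\rceil$ and $C'$ close to $C$. This gives (i) and the upper bound on the errors in (ii). These two imply the rest of (ii). ∎

**Lemma 9.** *There are $L>0$, a finite network $G'$, and a list of at most $e^{(1+8\varepsilon)L}$ subsets of $G'$ with the following property. If $\lambda\in I$, then in every equilibrium, almost surely some listed set has $\Lambda\le-L$ and some listed set has $\Lambda\ge L$.*

*Proof.* Use the network of Lemma 2. Let $A$ and $Y$ be $L$-experts, each $Z_j$ a $2\varepsilon L$-expert, and each $S_{ji}$ a $(1+5\varepsilon)L$-expert. For large $L$, conditions (a)–(c) hold with
$$d=\varepsilon L,\qquad z=3\varepsilon L,\qquad N=\lceil4e^{(1+7\varepsilon)L}\rceil.$$
Taking $J=\lceil10L\rceil$ gives $\Lambda_W(\mathbf 1)\le-L$.

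List $A$, $\{Y\}$, the $S_{ji}$, and $W$. There are $JN+3\le e^{(1+8\varepsilon)L}$ sets. If one of the listed experts plays 0, it has $\Lambda\le-L$. Otherwise, $W$ plays $\mathbf 1$, by Lemma 2. Exchanging labels proves the other claim for the same list. ∎

The next lemma produces accurate agents whose decisions are not much more convincing than necessary. It uses the herding of myopic agents in a tandem, noted in [8].

**Lemma 10.** *Let $H$ be the set of agents placed so far. Let $\mathcal B$ be a family of subsets of $H$ such that, in every equilibrium, almost surely $\Lambda_B\in I$ for some $B\in\mathcal B$. Let $T$ be large, with $\varepsilon T\ge2M(|H|+2)+2$.*

*One can add $O(T|\mathcal B|)$ agents, each observing some set in $\mathcal B$, with the following property in every equilibrium. They include agents $y$ and $y_B$, $B\in\mathcal B$, with error probability at most $e^{-T}$. Whenever $\Lambda_B\in I$,*
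$$\min\{|\Lambda_{H\cup\{y\}}|,\ |\Lambda_{H\cup\{y_B\}}|\}\le(1+6\varepsilon)T.$$

*Proof.* Attach a $T$-expert, with its roots, to each set in $\mathcal B$. Add agents $y_1,\dots,y_{|\mathcal B|}$, where $y_m$ observes $H$, the $m$th expert, and $y_{m-1}$ if $m>1$. Let $y$ be the last of them. Also attach a $(1+3\varepsilon)T$-expert $X_B$ to each $B$, and let $y_B$ observe $H\cup\{y,X_B\}$.

Condition on $x_H$. Let $\mu=\Lambda_H$, so that $|\mu|\le M|H|$. Let $\pi\ge\frac12e^{-|\mu|}$ be the smaller conditional probability of a state. Let $f_m$ be the conditional error probability of $y_m$. Set $f_0=\pi$, corresponding to a constant guess $y_0$. The sequence $f_m$ is nonincreasing. By the hypothesis on $\mathcal B$, it ends at or below $\frac12e^{-T}$. This gives the claimed accuracy.

Let $T_1=(1+\varepsilon)T+M$, which bounds the log-likelihood ratio of the new information of each $y_m$. We claim that $f_m\ge\frac\pi2e^{-T_1}$ for all $m$.

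Suppose that $m$ is the first index at which this fails. By (F2), $f_{m-1}<\pi/2$. Since $f_m<f_{m-1}$, agent $y_m$ sometimes overturns a decision of $y_{m-1}$, say 1. Let $\gamma_i$ be the conditional probability that $\theta=i$ and $y_{m-1}$ plays 1. Then $\gamma_1\ge\pi/2$, and overturning requires $\gamma_0\ge\gamma_1e^{-T_1}$. Hence $f_m\ge\min\{\gamma_0,\gamma_1e^{-T_1}\}\ge\frac\pi2e^{-T_1}$, a contradiction.

After exchanging labels if needed, we therefore have $\mathbb P^0(x_y=1\mid x_H)\ge\frac\pi2e^{-T_1}$. Suppose that $\Lambda_B\in I$. There are three cases.

- If $y$ plays 1, then $\mu\le\Lambda_{H\cup\{y\}}\le2|\mu|+T_1+\log4\le(1+2\varepsilon)T$.
- If $y$ plays 0 and $y_B$ plays 1, then $y_B$ has overturned $y$. So $-(1+5\varepsilon)T-M\le\Lambda_{H\cup\{y\}}\le\mu$.
- Suppose that $y_B$ plays 0. By the first case, $y_B$ plays 0 whenever $y$ plays 1 and $X_B$ plays 0. Under $\theta=1$, this has conditional probability at least $\frac14e^{-(1+5\varepsilon)T}$. Hence $-(1+6\varepsilon)T\le\Lambda_{H\cup\{y_B\}}\le\mu$. ∎

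*Proof of Theorem 3.* We first describe one stage. It starts from $H$ and $\mathcal B$ as in Lemma 10, and restores the same hypothesis for the interval $I'$ of a second parameter $\varepsilon'$.

Add the agents of Lemma 10. To each $B\in\mathcal B$, attach $t=\lceil(1+6\varepsilon)T/L\rceil$ copies of $G'$. Also attach a steering network, with $R=M|G'|+M$ and precision less than half the length of $I'$. The new family $\mathcal B'$ consists, for each $B$, of all unions of:

- $H\cup\{y\}$ or $H\cup\{y_B\}$;
- one listed set from each of the first $t'$ copies of $G'$, for some $0\le t'\le t$;
- any subset of the steering network.

Every set in $\mathcal B'$ contains an agent with error probability at most $e^{-T}$.

Given an outcome, choose $B$ with $\Lambda_B\in I$, and start from the set provided by Lemma 10. Add listed sets of the opposite sign until the total log-likelihood ratio reaches or crosses zero. This takes at most $t$ steps, and leaves a total of size at most $M|G'|$. Corollary 1 then brings the total into $I'$.

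For some $\kappa=\kappa(\varepsilon,\varepsilon')\ge1$, the stage is valid whenever $T\ge\kappa(|H|+1)$. It adds at most $\kappa T|\mathcal B|$ agents, and
$$|\mathcal B'|\le\kappa T|\mathcal B|\,e^{(1+17\varepsilon)T}.$$

Let $\varepsilon_m$ decrease to zero so slowly that $\kappa_m=\kappa(\varepsilon_m,\varepsilon_{m+1})\le m$ for large $m$. Corollary 1, with $\lambda=0$, provides $H_1$ and $\mathcal B_1$. Run stage $m$ with
$$T_m=m\kappa_m\big(|H_m|+1+\log|\mathcal B_m|\big).$$
Then $T_m\ge m$ and $|H_m|+\log|\mathcal B_m|=o(T_m)$. The bounds above give, in turn,
$$|H_{m+1}|\le e^{o(T_m)},\qquad |\mathcal B_{m+1}|\le e^{(1+o(1))T_m},$$
$$T_{m+1}\le e^{o(T_m)},\qquad |H_{m+2}|\le e^{(1+o(1))T_m}.$$
An agent of stage $m+1$ has index $n\le|H_{m+2}|$ and observes a set in $\mathcal B_{m+1}$. Therefore $e_n\le e^{-T_m}\le n^{-1+o(1)}$. ∎

## VIII. Conclusions

A designer who only decides who observes whom can make self-interested agents learn as fast, in order of magnitude, as agents whose decisions are dictated. For symmetric signals, the optimal rate is $\Theta(1/n)$. For all bounded signals, the optimal exponent is one.

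Our networks depend on the signal distribution, and the constant in Theorem 2 is very large. We have not determined the best constant, which may well exceed that of a planner. We also leave open whether the factor $n^{o(1)}$ can be removed for asymmetric signals.
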